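# A short proof of Meyer's computation of the cyclic homology of the adele class space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a global field with adele ring $\mathbb A$. Meyer computed the Hochschild, cyclic and periodic cyclic homology of $K^\times\ltimes\mathcal S(\mathbb A)$. We prove his theorem from textbook results, including the action of the idele class group and the bounded homotopy equivalences. One explicit Mellin multiplier moves the problem from the adeles to the ideles, where a telescoping sum solves it. We also compute the rational K-theory of the C\*-crossed product, and show that Meyer's integral K-theory statements fail for $K=\mathbb Q$.

## 1. Introduction

### Notation

Write $\mathbb A=\mathbb A_f\times K_\infty$ with $K_\infty\cong\mathbb R^n$, where $n=0$ for function fields. Let $I=I_f\times K_\infty^\times$ be the idele group, $\Gamma=K^\times$ and $C_K=I/\Gamma$. The group $I$ acts on functions by ${}^af(x)=f(a^{-1}x)$, and likewise on forms. Let $\sigma\colon I\to\{\pm1\}$ be its action on the orientation of $K_\infty$.

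Let $O^\times$ be the maximal compact subgroup of $I_f$. The divisor group $\mathrm{Div}=I_f/O^\times$ is free abelian, so we can write
$$\Gamma=\mu\times E\times\Pi .$$
Here $\mu$ is the group of roots of unity, $\mu\times E$ is the unit group, $E$ has a basis $\varepsilon_1,\dots,\varepsilon_r$, and $\Pi$ embeds in $\mathrm{Div}$.

As in [M1], spaces are complete convex bornological vector spaces and $\otimes$ is the completed tensor product (see [M3]). It commutes with direct sums, and $\mathcal S(\mathbb R^a)\otimes\mathcal S(\mathbb R^b)=\mathcal S(\mathbb R^{a+b})$. An *equivalence* is a bounded chain homotopy equivalence.

We use the following spaces.

- $\mathcal D(Y)$ consists of the locally constant, compactly supported functions on $Y$.
- $\mathcal S(\mathbb A)=\mathcal D(\mathbb A_f)\otimes\mathcal S(K_\infty)$, and $\mathcal S\Omega^q=\mathcal S(\mathbb A)\otimes\Lambda^qK_\infty^*$. The de Rham differential $d$ acts along $K_\infty$.
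- For a number field, $\mathcal A(C_K)$ consists of the smooth functions on $C_K$ whose invariant derivatives are all $O(|x|^N)$ for every $N\in\mathbb Z$. Smoothness includes invariance under an open subgroup of $O^\times$. For a function field, $\mathcal A(C_K)=\mathcal D(C_K)$.
- Let $\bar\Gamma$ be the closure of $\Gamma$ in $I_f$. Then $\mathcal D_\sigma$ consists of the locally constant functions on $I_f$ that have compact support modulo $\bar\Gamma$ and satisfy $f(gx)=\sigma(g)f(x)$ for $g\in\Gamma$.

Put $\mathcal B=\Gamma\ltimes\mathcal S(\mathbb A)$. The mixed complex $(\Omega\mathcal B,b,B)$ of noncommutative forms is graded by $\Gamma$. Its component at $1$ is the *homogeneous* part. The sum of the other components is the *inhomogeneous* part.

### The theorem

**Theorem A (Meyer).** *The following hold, with $C_K$-equivariant isomorphisms.*

1. *The bar complex of $\Gamma$ with coefficients in $\mathcal S\Omega^q$ is equivalent to the coinvariant space $X^q=(\mathcal S\Omega^q)_\Gamma$ in degree $0$. Moreover $X^q\cong\mathcal A(C_K)^{\binom nq}$.*

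2. *The map*
$$\Phi\bigl(f_0g_0\,d(f_1g_1)\cdots d(f_qg_q)\bigr)=\tfrac1{q!}\bigl[f_0\,d({}^{g_0}f_1)\wedge\dots\wedge d({}^{g_0\cdots g_{q-1}}f_q)\bigr]$$
*is a map of mixed complexes $(\Omega\mathcal B,b,B)_{\mathrm h}\to(X,0,d)$ and an equivalence for $b$. With $H^q=H^q(X,d)$, it gives*
$$HH_q(\mathcal B)_{\mathrm h}\cong X^q,\qquad HC_q(\mathcal B)_{\mathrm h}\cong X^q/dX^{q-1}\oplus\bigoplus_{i\ge1}H^{q-2i},\qquad HP_j(\mathcal B)_{\mathrm h}\cong\bigoplus_{q\equiv j\,(2)}H^q .$$

3. *We have $H^{n-p}\cong H_p(\Gamma,\mathcal D(\mathbb A_f)\otimes\sigma)\cong\Lambda^p\mathbb C^r\otimes\mathcal D_\sigma$. On the last space, $I_f$ acts by translation and $K_\infty^\times$ acts by $\sigma$.*

4. *Evaluation at $0\in\mathbb A$ is an equivalence $(\Omega\mathcal B,b)_{\mathrm{inh}}\to(\Omega\mathbb C[\Gamma],b)_{\mathrm{inh}}$. Hence $C_K$ acts trivially on the inhomogeneous homology. With $\Gamma_{\mathbb C}=\Gamma\otimes_{\mathbb Z}\mathbb C$,*
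$$HH_q(\mathcal B)_{\mathrm{inh}}\cong\bigoplus_{g\ne1}\Lambda^q\Gamma_{\mathbb C},\qquad HP_j(\mathcal B)_{\mathrm{inh}}\cong\bigoplus_{1\ne g\in\mu}\ \prod_{q\equiv j\,(2)}\Lambda^q\Gamma_{\mathbb C},$$
$$HC_q(\mathcal B)_{\mathrm{inh}}\cong\bigoplus_{g\notin\mu}\Lambda^q(\Gamma_{\mathbb C}/\mathbb Cg)\ \oplus\bigoplus_{1\ne g\in\mu}\ \bigoplus_{i\ge0}\Lambda^{q-2i}\Gamma_{\mathbb C}.$$

### Previous work

Leichtnam and Nistor [LN] computed the inhomogeneous part for $\mathbb Q$. Connes and Consani [CC] treat the unramified part of $X^0$ for $\mathbb Q$ directly. The only proof of the whole theorem that I know is Meyer's [M1].

The hard point is (1), because $\Gamma$ does not act properly on $\mathbb A$. Meyer imports the case $q=0$ from [M2]. That paper uses total derived functors and describes $X^0$ as a limit of semilocal function spaces defined by the additive Fourier transform. He passes to forms by separate constructions at real and complex places. His reduction to group homology uses the theory of isocohomological convolution algebras, also from [M2].

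Later Dor [D, Appendix A] showed that $\mathcal S(\mathbb A)$ is non-canonically isomorphic to a Schwartz space of the ideles. He used this to study zeta integrals, and obtained the model $\mathcal A(C_K)$ for $X^0$ that appears in (1).

### What is new

The main contribution is the proof of Theorem A in §§2–5. We observe that Dor's isomorphism reduces all the higher homology, for forms of every degree at once, to a telescoping sum. We do not quote that isomorphism. We prove it in §2 with a closed formula.

No result of [M1], [M2] or [D] is assumed. The proof needs no derived categories, isocohomological algebras, additive Fourier transform or semilocal spaces. It also shows directly that $\Phi$ is the equivalence, a step that [M1] leaves to inspection.

Several ingredients are known, and are reproved for completeness. The finite-place isomorphism in §2 and the de Rham resolution in §5 are Meyer's. The description of Mellin transforms in §2 is classical [Ig]. Section 4 follows standard methods [Co, N, GJ, Wo].

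Meyer also gives a partial computation of K-theory. In §6 we prove its rational form as a direct sum decomposition. We also show that its integral form is false, which appears to be new.

### Homological conventions

A map $f$ of nonnegatively graded complexes is an equivalence if and only if $\operatorname{Hom}(T,f)$ is a quasi-isomorphism for every space $T$. Indeed, one contracts the cone inductively, taking its terms for $T$. So two classical facts [We] hold for equivalences.

- **Comparison.** A map of first-quadrant double complexes that is an equivalence on each column is an equivalence of total complexes.
- **Eilenberg–Zilber.** The Alexander–Whitney and shuffle maps between the diagonal and the total complex of a bisimplicial space are equivalences.

A map of mixed complexes that is an equivalence for $b$ induces isomorphisms on $HC$ and $HP$ [L, §§2.5, 5.1].

Let $C(G,V)=\mathbb C[G^{\bullet+1}]\otimes_GV$ be the bar complex. Call $V$ *$G$-acyclic* if $C(G,V)\to V_G$ is an equivalence. Any projective resolution of $\mathbb C$ may replace the bar resolution. This gives three rules.

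- Modules $\mathbb C[G]\otimes V$ are acyclic, and so are all modules over a finite group.
- For $G=\varepsilon^{\mathbb Z}$, a module is acyclic if $1-\varepsilon$ has a bounded left inverse.
- If $V$ is $G_1$-acyclic and $V_{G_1}$ is $G_2$-acyclic, then $V$ is $(G_1\times G_2)$-acyclic. To see this, apply comparison to $C(G_2,C(G_1,V))$.

## 2. From adeles to ideles

For $F=\mathbb R$ or $\mathbb C$, let $\mathcal A(F^\times)\subset\mathcal S(F)$ be the closed subspace of functions vanishing to infinite order at $0$. Equivalently, these are the smooth functions on $F^\times$ whose invariant derivatives are all $O(|x|^N)$ for every $N\in\mathbb Z$. Put
$$\mathcal A(I)=\mathcal D(I_f)\otimes\bigotimes_{v\mid\infty}\mathcal A(K_v^\times).$$

**Proposition 1.** *There are equivariant isomorphisms $\mathcal D(\mathbb A_f)\cong\mathcal D(I_f)$ and $\mathcal S(F)\cong\mathcal A(F^\times)$. Hence $\mathcal S(\mathbb A)\cong\mathcal A(I)$ as representations of $I$.*

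*Proof.* **Finite places.** Let $\pi$ be a uniformizer of $K_v$, and let $P$ be averaging over $O_v^\times$. If $Pf=0$, then $f(0)=0$, so $f$ vanishes near $0$. Thus $P$ has the same kernel on $\mathcal D(K_v)$ and on $\mathcal D(K_v^\times)$. Its images have bases $1_{\pi^kO_v}$ and $1_{\pi^kO_v^\times}$ respectively, with $k\in\mathbb Z$.

Take the identity on the kernel and match these bases. The resulting isomorphism is $K_v^\times$-equivariant and sends $1_{O_v}$ to $1_{O_v^\times}$. The restricted tensor product over $v$ is the first isomorphism. It is defined over $\mathbb Q$.

**Mellin transforms.** Write $x\in F^\times$ as $\rho\omega$, with $\rho>0$ and $|\omega|=1$. Let $m\in\{0,1\}$ if $F=\mathbb R$, and $m\in\mathbb Z$ if $F=\mathbb C$. For $f\in\mathcal S(F)$ and $\operatorname{Re}s>0$, put
$$\hat f(m,s)=\int_0^\infty\!\!\int f(\rho\omega)\,\omega^{-m}\rho^{s-1}\,d\omega\,d\rho ,$$
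where $d\omega$ has mass $1$. This transform is injective. It turns the action of $F^\times$ into multiplication by characters.

Call a function of $(m,s)$ *rapid* if, on every strip $|\operatorname{Re}s|\le a$, it is $O((|m|+|s|)^{-N})$ for all $N$ as $|m|+|s|\to\infty$. By Fourier inversion and shifting the line of integration, $\mathcal A(F^\times)$ corresponds exactly to the entire rapid functions.

We claim that $\mathcal S(F)$ corresponds exactly to the rapid meromorphic functions whose poles are simple and lie in
$$\Delta=\{(m,-k):k=|m|,\ |m|+2,\ |m|+4,\dots\}.$$
The monomials $x^k$, or $z^i\bar z^j$, are precisely the functions $\rho^k\omega^m$ with $(m,-k)\in\Delta$. Let $c_{m,k}$ be the corresponding Taylor coefficients of $f$. Taylor's formula on $\rho\le1$ shows that
$$\hat f(m,s)-\sum_{k<N}\frac{c_{m,k}}{s+k}$$
is holomorphic for $\operatorname{Re}s>-N$, and bounded on $|\operatorname{Re}s|\le N-1$ uniformly in $m$. Only finitely many $(m,-k)\in\Delta$ have $k<N$. So $\hat f$ is bounded on each strip outside a compact set of pairs $(m,s)$.

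The radial and angular invariant derivatives preserve $\mathcal S(F)$, and they multiply $\hat f$ by $-s$ and $im$. Hence $\hat f$ is rapid. Conversely, Borel's lemma realizes any prescribed residues $c_{m,k}$ by some $f\in\mathcal S(F)$. Subtracting $\hat f$ leaves an entire rapid function. This proves the claim.

**The multiplier.** For $s\notin(-\infty,0]$, define the exponential integral $E_1$ and a function $W$ by
$$E_1(s)=\int_0^\infty\frac{e^{-s-t}}{s+t}\,dt,\qquad W(s)=\prod_{j\ge0}e^{-E_1(s+2j)} .$$
The derivative of $E_1(s)+\log s$ is the entire function $(1-e^{-s})/s$. Hence $e^{-E_1(s)}$ extends to an entire function whose only zero is a simple zero at $0$.

If $s$ has distance at least $1$ from $(-\infty,0]$, then $|E_1(s)|\le e^{-\operatorname{Re}s}$. So the product converges locally uniformly on $\mathbb C$. Its zeros are $0,-2,-4,\dots$, all simple. For $s$ at distance at least $1$ from $(-\infty,0]$, it satisfies
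$$\bigl|\log|W(s)|\bigr|\le2e^{-\operatorname{Re}s}.$$

Thus $W(s+|m|)$ has simple zeros exactly on $\Delta$. On the strip $|\operatorname{Re}s|\le a$, both it and its reciprocal are bounded outside the compact set $\{|m|\le a+1,\ |\operatorname{Im}s|\le1\}$. Therefore
$$\hat f(m,s)\longmapsto W(s+|m|)\,\hat f(m,s)$$
defines an equivariant linear bijection $\mathcal S(F)\to\mathcal A(F^\times)$.

Its graph is closed, because the functionals $f\mapsto\hat f(m,s)$ with $\operatorname{Re}s>0$ are continuous and separate points. So it is an isomorphism of Fréchet spaces. ∎

## 3. Proof of A(1)

**Proposition 2.** *The module $\mathcal A(I)$ is $\Gamma$-acyclic, and summation over $\Gamma$ identifies its coinvariants with $\mathcal A(C_K)$.*

*Proof.* The space $\mathcal A(I)$ is a direct sum indexed by $\mathrm{Div}$, and $\Pi$ permutes the summands freely. So $\mathcal A(I)$ is $(\mu\times\Pi)$-acyclic, and summation identifies its coinvariants with a space $\mathcal A_0$ of functions on $I/\mu\Pi$. For a function field $E=1$, and we are done.

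Let $K$ be a number field. By finiteness of the class number, $O^\times\times K_\infty^\times\times\Pi$ has finite index in $I$. Hence the map $(\log|x_v|_v)_{v\mid\infty}$ on $K_\infty^\times$ extends uniquely to a homomorphism $t\colon I\to\mathbb R^{r+1}$ that kills $O^\times$ and $\Pi$. It is proper on $I/\Pi$. By the product formula and Dirichlet's unit theorem, we can choose linear coordinates on $\mathbb R^{r+1}$ such that
$$t_0(x)=\log|x|,\qquad t_i(\varepsilon_j)=\delta_{ij}.$$

Let $\mathcal A_i$ be the space of smooth functions on $I/\langle\mu,\Pi,\varepsilon_1,\dots,\varepsilon_i\rangle$ whose invariant derivatives all decay faster than every exponential in $(t_0,t_{i+1},\dots,t_r)$. A subset is bounded if these estimates, and the open subgroup of invariance, are uniform. For $i=0$ this is the space above, and $\mathcal A_r=\mathcal A(C_K)$.

Put $\varepsilon=\varepsilon_i$ and $\Sigma=\sum_{k\in\mathbb Z}\varepsilon^k$. It suffices to show, for $1\le i\le r$, that the sequence
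$$0\to\mathcal A_{i-1}\xrightarrow{\,1-\varepsilon\,}\mathcal A_{i-1}\xrightarrow{\ \Sigma\ }\mathcal A_i\to0$$
is split exact.

Choose $\psi\in C_c^\infty(\mathbb R)$ with $\sum_k\psi(t-k)=1$. Multiplication by $\psi(t_i)$ is a bounded section of $\Sigma$. On $\ker\Sigma$, put
$$hf=\sum_{k\ge0}\varepsilon^kf=-\sum_{k<0}\varepsilon^kf .$$
For $t_i\le0$ the first series gives the required decay, since
$$\sum_{k\ge0}e^{-N|t_i-k|}\le2e^{-N|t_i|}\qquad(N\ge1).$$
The second series does the same for $t_i\ge0$. Invariant derivatives commute with $\varepsilon$, so $h\colon\ker\Sigma\to\mathcal A_{i-1}$ is bounded. By telescoping, it is inverse to $1-\varepsilon$. ∎

The complexification of $\Lambda^qK_\infty^*$ is a sum of $\binom nq$ quasi-characters $\chi$ of $K_\infty^\times$. Multiplication by $\chi^{-1}$ is an isomorphism $\mathcal A(I)\otimes\chi\cong\mathcal A(I)$. So Proposition 1 gives
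$$\mathcal S\Omega^q\cong\mathcal A(I)^{\binom nq},$$
and Proposition 2 proves A(1).

## 4. Proof of A(2) and A(4)

Write $S=\mathcal S(\mathbb A)=S_f\otimes S_\infty$. Let $x_1,\dots,x_n$ be linear coordinates on $K_\infty$. We use the unital algebras
$$R_f=S_f+\mathbb C,\qquad R_\infty=S_\infty+\mathbb C[x_1,\dots,x_n],\qquad R=R_f\otimes R_\infty,\qquad\tilde{\mathcal B}=\Gamma\ltimes R .$$
For an algebra $Q$ and a bimodule $M$, let $\mathrm{CH}(Q,M)=(M\otimes Q^{\otimes\bullet},b)$ be the Hochschild complex.

### Step 1: adjoining units

Let $(J,Q)$ be $(S_\infty,R_\infty)$ or $(\mathcal B,\tilde{\mathcal B})$. Choose a Schwartz function $\varphi$ with $\varphi(0)=1$. The map $f\mapsto\varphi(x-y)f(y)$, extended right $\Gamma$-linearly in the second case, is a right $Q$-linear section of the product $J\otimes J\to J$. Symmetrically, there is a left $Q$-linear section.

Thus $J$ is a projective $Q$-module on both sides, and every $J\otimes V\otimes J$ is a projective bimodule. Applying the right linear section to the first factor contracts both augmented bar complexes
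$$J\otimes J^{\otimes\bullet}\otimes J\to J,\qquad J\otimes Q^{\otimes\bullet}\otimes J\to J .$$
So both are split projective resolutions, and $J\otimes_QJ=J$.

A map between split projective resolutions of $J$ that lifts the identity is a homotopy equivalence of bimodule complexes. It remains an equivalence after tensoring over $Q\otimes Q^{\mathrm{op}}$ with $J$, or with its twist $Jg$ by $g\in\Gamma$. This operation turns $J\otimes V\otimes J$ into $Jg\otimes V$, and bar complexes into Hochschild complexes.

In particular, the second of the inclusions
$$(\Omega\mathcal B,b)\longleftarrow\mathrm{CH}(\mathcal B,\mathcal B)\longrightarrow\mathrm{CH}(\tilde{\mathcal B},\mathcal B)\tag{4.1}$$
is an equivalence. So is the first: it splits in each degree, and its cokernel is the augmented bar complex of $\mathcal B$. Both inclusions preserve the $\Gamma$-grading.

### Step 2: separating the group

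For $g\in\Gamma$, $m\in Sg$ and $a_i\in R$, consider the formula
$$(h_0,\dots,h_k)\otimes(m\otimes a_1\otimes\dots\otimes a_k)\longmapsto h_k^{-1}mh_0\otimes h_0^{-1}a_1h_1\otimes\dots\otimes h_{k-1}^{-1}a_kh_k .$$
It identifies $\mathbb C[\Gamma^{k+1}]\otimes_\Gamma\mathrm{CH}_k(R,Sg)$ with $\mathrm{CH}_k(\tilde{\mathcal B},\mathcal B)_g$, as one sees by normalizing $h_0=1$. The $i$-th face deletes $h_i$ and applies the $i$-th Hochschild face.

So $\mathrm{CH}(\tilde{\mathcal B},\mathcal B)_g$ is the diagonal of a bisimplicial space. The Alexander–Whitney map is therefore an equivalence
$$\mathrm{CH}(\tilde{\mathcal B},\mathcal B)_g\longrightarrow C\bigl(\Gamma,\mathrm{CH}(R,Sg)\bigr).\tag{4.2}$$
Its component of group degree $0$ sends $(h_0,\dots,h_k)\otimes c$ to $(h_0)\otimes c$.

### Step 3: forms on the fixed point set

Define equivariant chain maps
$$\theta_1\colon\mathrm{CH}(R,S)\to(\mathcal S\Omega,0),\qquad f\otimes a_1\otimes\dots\otimes a_k\mapsto\tfrac1{k!}f\,da_1\wedge\dots\wedge da_k,$$
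and, for $g\ne1$, $\theta_g\colon\mathrm{CH}(R,Sg)\to\mathbb C$, given by evaluation at $0$ in degree $0$. We claim that all $\theta_g$ are equivalences.

Since $d$ kills $R_f$, composing $\theta_g$ with the shuffle map gives the tensor product of the analogous maps for $R_f$ and $R_\infty$. We treat these separately.

*The finite factor.* Here all linear maps are bounded, so it suffices to compute homology. The algebra $R_f$ is a directed union of algebras $\mathbb C^N$, so higher Hochschild homology vanishes. In degree $0$ we get $S_f$ modulo the span of the elements $f(a-{}^ga)$.

For $g=1$ this quotient is $S_f$. For $g\ne1$, every point other than $0$ has arbitrarily small compact open neighbourhoods $U$ with $U\cap gU=\emptyset$. Then $1_U=1_U(1_U-1_{gU})$. So evaluation at $0$ identifies the quotient with $\mathbb C$.

*The infinite factor.* Take tensor powers of the split sequence
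$$0\to\mathcal S(\mathbb R)\xrightarrow{\,x\,}\mathcal S(\mathbb R)\xrightarrow{\,\mathrm{ev}_0\,}\mathbb C\to0 .$$
This shows that the Koszul complex on $\mathcal S(\mathbb R^n)$ of any system of linear coordinates is a split resolution of $\mathbb C$. By a linear change of variables, the Koszul complex $S_\infty\otimes\Lambda K_\infty^*\otimes S_\infty$ of the functions $x_j-y_j$ is a split resolution of $S_\infty$.

Antisymmetrization maps it to the bar resolution $S_\infty\otimes R_\infty^{\otimes\bullet}\otimes S_\infty$. By Step 1, we obtain an equivalence from the Koszul complex on $S_\infty$ of the functions ${}^gx_j-x_j$ to $\mathrm{CH}(R_\infty,S_\infty g)$.

For $g=1$ this Koszul complex has zero differential, and antisymmetrization followed by $\theta_1$ is the identity. For $g\ne1$ the functions ${}^gx_j-x_j$ are linear coordinates, because $g^{-1}-1$ is invertible in $K$. So the complex resolves $\mathbb C$ by evaluation at $0$. This proves the claim.

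### The homogeneous part

Map $\Omega\mathcal B$ to the differential graded algebra $\Gamma\ltimes\mathcal S\Omega$, take the coefficient of $1\in\Gamma$, and pass to coinvariants. The result is a graded trace $\tau\colon\Omega\mathcal B\to X$ that commutes with $d$. In degree $q$ we have $\Phi=\tau/q!$.

The image of $b$ consists of commutators, so $\Phi b=0$. For a form $\omega$ of degree $q$, the form $B\omega$ is the sum of the $q+1$ signed cyclic permutations of $d\omega$. So $\Phi B=d\Phi$.

By Steps 1–3, comparison and A(1), each arrow in
$$\mathrm{CH}(\mathcal B,\mathcal B)_1\to C\bigl(\Gamma,\mathrm{CH}(R,S)\bigr)\to C(\Gamma,\mathcal S\Omega)\to(X,0)$$
is an equivalence. The composite sends $(h_0,\dots,h_k)\otimes c$ to $[\theta_1c]$. So does $\Phi$, because the $h_i$ cancel under the trace. By (4.1), $\Phi$ is an equivalence.

The formulas in A(2) are the homology groups of the mixed complex $(X,0,d)$. This proves A(2).

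### The inhomogeneous part

Step 2 applies equally with $R=S=\mathbb C$, and (4.2) commutes with evaluation at $0$. For $g\ne1$, evaluation $\mathrm{CH}(R,Sg)\to\mathrm{CH}(\mathbb C,\mathbb C)$ is an equivalence by Step 3. Comparison gives the equivalence in A(4). Evaluation is $I$-invariant, so $I$ acts trivially on the homology.

The algebra $\mathbb C[\Gamma]$ is a directed union of smooth algebras. By the Hochschild–Kostant–Rosenberg theorem [L, §3.4], its mixed complex is quasi-isomorphic to
$$(\mathbb C[\Gamma]\otimes\Lambda\Gamma_{\mathbb C},\,0,\,d),\qquad d(g\otimes\xi)=g\otimes(g\wedge\xi).$$
On the summand of $g$, the differential is zero if $g\in\mu$ and exact otherwise. This gives the formulas in A(4).

## 5. Proof of A(3)

Put $M=\mathcal D(\mathbb A_f)\otimes\sigma$. Tensor powers of the split sequence
$$0\to\mathcal S(\mathbb R)\xrightarrow{\,d/dx\,}\mathcal S(\mathbb R)\xrightarrow{\,\int\,}\mathbb C\to0$$
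show that
$$0\to\mathcal S\Omega^0\to\dots\to\mathcal S\Omega^n\xrightarrow{\,\int\,}M\to0$$
is exact. By A(1) it is an acyclic resolution. Hence $H^{n-p}\cong H_p(\Gamma,M)$.

By Proposition 1, $M\cong\mathcal D(I_f)\otimes\sigma$. The group $E$ maps into the compact group $O^\times$, so every vector of $M$ has a finite $E$-orbit. Thus $M$ is a sum of characters of $E$. Nontrivial characters have no homology, so
$$H_p(E,M)\cong\Lambda^pE\otimes_{\mathbb Z}M_E .\tag{5.1}$$
The space $M_E$ is graded by $\mathrm{Div}$, and is therefore a free $\mathbb C[\Pi]$-module. As $\mu$ is finite, we get
$$H_p(\Gamma,M)\cong\Lambda^pE\otimes_{\mathbb Z}M_\Gamma .$$

It remains to identify $M_\Gamma$. The character $\sigma|_\Gamma$ is the sign of the norm. It extends to a locally constant character $\tilde\sigma$ of $I_f$: take the norm to $\mathbb Q_{>0}\times\hat{\mathbb Z}^\times$ and reduce the second component modulo $3$. For a function field, take $\tilde\sigma=1$.

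The map
$$f\longmapsto\int_{\bar\Gamma}\tilde\sigma(a)f(ax)\,da$$
induces an isomorphism $M_\Gamma\cong\mathcal D_\sigma$. Indeed, restrict to functions invariant under a compact open subgroup $U\subset\ker\tilde\sigma$. Both sides then have a basis indexed by $I_f/U\Gamma$, and the map matches the bases up to nonzero scalars. Now take the union over $U$.

This completes the proof of Theorem A. ∎

Multiplication by $\tilde\sigma$ identifies $\mathcal D_\sigma$ with $\mathcal D(I_f/\bar\Gamma)$ as a vector space. The computation of $H_p(\Gamma,M)$ also holds for the rational-valued versions $M^{\mathbb Q}$ and $\mathcal D_\sigma^{\mathbb Q}$.

## 6. K-theory

Put $w=|\mu|$ and $N=\mathcal D(\mathbb A_f,\mathbb Z)$. Let $\mathfrak j$ be the augmentation ideal of the representation ring $R(\mu)$. Meyer considers the spectral sequence
$$E^2_{pq}=H_p\bigl(\Gamma/\mu,\ \mathrm K^\mu_q(C_0(\mathbb A))\bigr)\ \Longrightarrow\ \mathrm K_{p+q}(\Gamma\ltimes C_0(\mathbb A)).$$
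He writes its coefficients as $\mathfrak j\oplus(N\otimes\sigma)^\mu$. He asserts that it collapses at $E^2$, and that the second summand has no higher homology when $K$ has one infinite place.

We first show that the resulting formula for K-theory is rationally correct. We then show that both integral assertions are false. We do not determine the integral K-groups. The tools are Bott periodicity, the Pimsner–Voiculescu sequence and Connes' Thom isomorphism [Bl].

**Theorem B.** *There is a $C_K$-equivariant splitting*
$$\mathrm K_*(\Gamma\ltimes C_0(\mathbb A))[1/w]=\mathrm K_*^{\mathrm h}\oplus\mathrm K_*^{\mathrm{inh}},$$
*with equivariant isomorphisms*
$$\mathrm K^{\mathrm{inh}}_*\cong\mathfrak j[1/w]\otimes\Lambda^*(\Gamma/\mu),\qquad\mathrm K_j^{\mathrm h}\otimes\mathbb Q\cong\bigoplus_{p\equiv n-j\,(2)}\Lambda^p\mathbb Q^r\otimes\mathcal D_\sigma^{\mathbb Q}.$$
*The first is induced by evaluation at $0$. If $r=0$, then $\mathrm K_*^{\mathrm h}\cong(N\otimes\sigma)_\Gamma[1/w]$, concentrated in degree $n \bmod 2$.*

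We need one lemma. It uses Meyer's filtration by ramification.

**Lemma 3.** *The $\mathbb Z[\Pi]$-module $N$ is free.*

*Proof.* Let $N_v=\mathcal D(K_v,\mathbb Z)$, and let $N_v^0$ be the span of the functions $1_{\pi^kO_v}$. Then
$$N_v/N_v^0=\bigoplus_{k\in\mathbb Z}\mathcal D(\pi^kO_v^\times,\mathbb Z)/\mathbb Z1 .$$
Both $N_v^0$ and $N_v/N_v^0$ are free abelian groups graded by $k$, and $K_v^\times$ shifts this grading by the valuation.

Filter the restricted tensor product $N=\bigotimes'N_v$ by the number of factors outside $N_v^0$. The successive quotients are free abelian and graded by $\mathrm{Div}$. So they are free over $\mathbb Z[\Pi]$, and hence so is $N$. ∎

*Proof of Theorem B.* Through the dual action, $R(\mu)$ acts on K-theory. Let $e=\frac1w\sum_{\chi\in\hat\mu}\chi$. Define $\mathrm K^{\mathrm h}$ and $\mathrm K^{\mathrm{inh}}$ as the images of the idempotents $e$ and $1-e$.

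*The inhomogeneous part.* The group $\mu$ acts freely on $Y=\mathbb A\setminus0$. So $\mathrm K_*(\mu\ltimes C_0(Y))=\mathrm K^*(Y/\mu)$, and each $\chi$ acts by a line bundle. Classes of rank zero on a compact space are nilpotent, so each $1-\chi$ acts locally nilpotently. After inverting $w$, the idempotent $1-e=\frac1w\sum(1-\chi)$ therefore acts as zero.

By the Pimsner–Voiculescu sequence and continuity, $1-e$ also acts as zero for $\Gamma\ltimes C_0(Y)$. Thus evaluation at $0$ identifies $\mathrm K^{\mathrm{inh}}_*$ with
$$(1-e)\,\mathrm K_*(C^*\Gamma)[1/w]=\mathfrak j[1/w]\otimes\Lambda^*(\Gamma/\mu).$$

*The homogeneous part.* Induction and restriction for $\mu$ satisfy $\mathrm{ind}\circ\mathrm{res}=we$ and $\mathrm{res}\circ\mathrm{ind}=\sum_{\zeta\in\mu}\zeta$. Hence
$$\mathrm K_*^{\mathrm h}\cong\mathrm K_*(\Pi\ltimes D)_\mu[1/w],\qquad D=E\ltimes C_0(\mathbb A).$$

Let $k$ be $\mathbb Z$ or $\mathbb Q$. If $\mathrm K_*(D)\otimes k$ is free over $k[\Pi]$, then
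$$\mathrm K_*(\Pi\ltimes D)\otimes k\cong\mathrm K_*(D)_\Pi\otimes k .\tag{6.1}$$
To see this, apply the Pimsner–Voiculescu sequence to one generator $g$ at a time. At each stage $1-g$ is injective, with cokernel free over the remaining generators.

If $r=0$, then $\mathrm K_*(D)=N\otimes\sigma$ in degree $n$. Lemma 3 and (6.1) give the last assertion.

In general, the Thom isomorphism gives $\mathrm K_j(D)\cong\mathrm K^{j+r}(Z)$ for the mapping torus $Z=(\mathbb A\times\mathbb R^r)/E$. This space is a bundle over an $r$-torus with fibre $\mathbb A$. The compactly supported rational cohomology of the fibre is $M^{\mathbb Q}$, concentrated in degree $n$. Hence
$$H_c^{n+r-p}(Z;\mathbb Q)\cong H^{r-p}(E,M^{\mathbb Q})\cong H_p(E,M^{\mathbb Q}).$$
The Chern character and (5.1) now give
$$\mathrm K_j(D)\otimes\mathbb Q\cong\bigoplus_{p\equiv n-j\,(2)}\Lambda^pE\otimes M^{\mathbb Q}_E .$$
This is free over $\mathbb Q[\Pi]$. Apply (6.1) and $M^{\mathbb Q}_\Gamma\cong\mathcal D_\sigma^{\mathbb Q}$. All maps used commute with $I$. ∎

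**Proposition C.** *Let $K=\mathbb Q$ and $\Pi=\mathbb Q_{>0}$. Then $(N\otimes\sigma)^\mu$ is the group $N^-$ of odd functions, and:*

1. *$H_p(\Pi,N^-)\ne0$ for some $p\ge1$, contrary to [M1, §2].*
2. *The differential $d^2\colon E^2_{2,0}\to E^2_{0,1}$ is nonzero, contrary to [M1, Lemma 5.2].*

*Proof.* (1) Let $cf(x)=f(-x)$, and let $N^+$ be the group of even functions. The action of $\pm1$ on $\mathbb A_f\setminus0$ has a clopen fundamental domain. So the following sequences are exact:
$$0\to N^+\to N\xrightarrow{1-c}N^-\to0,$$
$$0\to N^-\to N\xrightarrow{1+c}N^+\xrightarrow{f\mapsto f(0)}\mathbb Z/2\to0 .$$
Suppose $N^-$ has no higher homology. By Lemma 3 and the first sequence, neither has $N^+$. The second sequence then gives $H_3(\Pi,\mathbb Z/2)=0$. This is false, because $\Pi$ is free abelian of infinite rank.

(2) Let $\chi$ be the sign character, so that $\mathfrak j=\mathbb Z(1-\chi)$. Evaluation at $0$ identifies $\mathrm K_0^\mu(C_0(\mathbb A))=\mathrm K^0_\mu(\mathbb R)$ with $\mathfrak j$. Thus $E^2_{2,0}=\mathfrak j\otimes\Lambda^2\Pi$.

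Suppose that $d^2$ vanishes on $E^2_{2,0}$. Then this group survives to $E^\infty$. So there is $y\in\mathrm K_0(\Gamma\ltimes C_0(\mathbb A))$ whose evaluation in $R(\mu)\otimes\Lambda^*\Pi$ has coefficient $1-\chi$ at $2\wedge3$. We show that this coefficient always lies in $2\mathfrak j$.

For $i=0,1,2$, let $D_i$ be obtained from $\Pi\ltimes C_0(\mathbb A)$ by omitting the first $i$ primes from both $\Pi$ and $\mathbb A$. Lemma 3 and (6.1) apply unchanged and give $\mathrm K_0(D_i)=0$.

Put $D_i[k]=D_i\otimes C_0(\mathbb R^k)$, with $\mu$ acting on $\mathbb R^k$ by sign. Setting the last coordinate to zero gives an exact sequence
$$\mathrm K_j^\mu(D_i[k+1])\to\mathrm K_j^\mu(D_i[k])\to\mathrm K_{j+k}(D_i).$$
So the first map is onto when $j+k$ is even.

There are also maps $\partial\colon\mathrm K^\mu_j(D_i[k])\to\mathrm K^\mu_{j-1}(D_{i+1}[k])$, compatible with changing $k$. They set the adelic coordinate at the next prime to zero, and then apply the Pimsner–Voiculescu boundary for that prime. Starting from $y\in\mathrm K_0^\mu(D_0)$, alternately lift and apply $\partial$:
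$$y\ \rightsquigarrow\ \mathrm K_0^\mu(D_0[1])\xrightarrow{\ \partial\ }\mathrm K_1^\mu(D_1[1])\ \rightsquigarrow\ \mathrm K_1^\mu(D_1[2])\xrightarrow{\ \partial\ }\mathrm K_0^\mu(D_2[2])\ \rightsquigarrow\ \mathrm K_0^\mu(D_2[3]).$$
Thus $\partial\partial y$ lifts to $\mathrm K_0^\mu(D_2[3])$.

Evaluation at $0$ and the trivial representation define a homomorphism $D_2\to\mathbb C$. By naturality of the boundary maps, it sends $\partial\partial y$ to the coefficient of $2\wedge3$, up to sign. That coefficient therefore lies in the image of $\mathrm K^0_\mu(\mathbb R^3)\to R(\mu)$. By Bott periodicity this image is $(1-\chi)\mathfrak j=2\mathfrak j$, a contradiction. ∎

The sign argument in [M1, Lemma 5.2] shows only that $2d^2=0$.

## References

- [Bl] B. Blackadar, *K-Theory for Operator Algebras*, 2nd ed., Cambridge Univ. Press, 1998.
- [Co] A. Connes, Non-commutative differential geometry, *Publ. Math. IHÉS* 62 (1985), 41–144.
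- [CC] A. Connes and C. Consani, Hochschild homology, trace map and ζ-cycles, arXiv:2207.10419.
- [D] G. Dor, Modules of zeta integrals for GL(1), arXiv:2012.03068.
- [GJ] E. Getzler and J. D. S. Jones, The cyclic homology of crossed product algebras, *J. Reine Angew. Math.* 445 (1993), 161–174.
- [Ig] J. Igusa, *Lectures on Forms of Higher Degree*, Tata Institute, 1978.
- [L] J.-L. Loday, *Cyclic Homology*, 2nd ed., Springer, 1998.
- [LN] E. Leichtnam and V. Nistor, Crossed product algebras and the homology of certain p-adic and adélic dynamical systems, *K-Theory* 21 (2000), 1–23.
- [M1] R. Meyer, The cyclic homology and K-theory of certain adelic crossed products, arXiv:math/0312305.
- [M2] R. Meyer, On a representation of the idele class group related to primes and zeros of L-functions, *Duke Math. J.* 127 (2005), 519–595.
- [M3] R. Meyer, *Local and Analytic Cyclic Homology*, European Math. Soc., 2007.
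- [N] V. Nistor, Group cohomology and the cyclic cohomology of crossed products, *Invent. Math.* 99 (1990), 411–424.
- [We] C. Weibel, *An Introduction to Homological Algebra*, Cambridge Univ. Press, 1994.
- [Wo] M. Wodzicki, Excision in cyclic homology and in rational algebraic K-theory, *Ann. of Math.* 129 (1989), 591–639.
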